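\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Unbounded orbits for the massless Dirac-Fock equations]{Generic unbounded orbits for the massless\\ Dirac-Fock equations in 2 and 3 dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that a Baire generic solution of the time-dependent Dirac-Fock equations for two or more massless electrons is unbounded in the energy space. This holds in $2$ and $3$ dimensions, for every strength of the Coulomb repulsion and any subcritical point nuclei, and it extends to higher Sobolev spaces. The proof rests on a self-accelerating configuration of three wave packets of positive and negative energy.
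\end{abstract}
\maketitle

\section{Introduction and generalities}

The time-dependent Dirac-Fock equations for $N$ electrons in dimension $n=2,3$ are
\begin{equation}\label{DF}
i\partial_t\psi_j=H\psi_j+\kappa\sum_{k=1}^N\Big[(W*|\psi_k|^2)\psi_j-\big(W*(\psi_k^*\psi_j)\big)\psi_k\Big],\qquad W(x)=\frac1{|x|},
\end{equation}
where $\psi_1,\dots,\psi_N:\mathbb R_t\times\mathbb R^n_x\to\mathbb C^4$, $\kappa>0$, and $H$ is the Dirac-Coulomb operator of a finite, possibly empty, family of distinct nuclei:
\begin{equation}\label{H}
H=\mathcal D_n+m\beta-\sum_l\frac{\nu_l}{|x-x_l|},\qquad \mathcal D_n=-i\sum_{k=1}^n\alpha_k\partial_k,\qquad m\ge0,\quad |\nu_l|<\frac{n-1}2 .
\end{equation}
We write the Dirac matrices in terms of the Pauli matrices $\sigma_k$ as
\[
\alpha_k=\begin{pmatrix}\sigma_k&0\\0&-\sigma_k\end{pmatrix},\qquad \beta=\begin{pmatrix}0&\mathbb I_2\\ \mathbb I_2&0\end{pmatrix}.
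\]
For $n=3$ the two blocks are the two chiralities; for $n=2$ they are the two valleys of graphene.

System \eqref{DF} is the basic mean-field model of relativistic quantum chemistry; see \cite{ES} for its stationary theory. Its flow preserves the scalar products $\langle\psi_j,\psi_k\rangle$ and the energy
\[
\sum_j\langle\psi_j,H\psi_j\rangle+\frac\kappa4\sum_{j,k}\iint\frac{|\psi_j(x)\otimes\psi_k(x')-\psi_k(x)\otimes\psi_j(x')|^2}{|x-x'|}\,dx\,dx' .
\]
The energy space is $H^{1/2}$, but the energy does not control its norm, because $H$ is not bounded below. Large-data global existence is known for models which incorporate the Dirac sea and thereby restore a lower bound \cite{HLS}.

For \eqref{DF} itself one may hope that dispersion supplies the missing bounds, at least at weak coupling. Nonlinear models of several relativistic electrons in a molecule were the application Cacciafesta and S\'er\'e had in view when they proved local smoothing for the massless Dirac-Coulomb equation \cite{CS}. The linear theory has since been carried to Strichartz estimates, first with a loss of angular regularity \cite{CSZ,Dan} and recently, for $n=3$, without loss \cite{CDXZ}. On the nonlinear side there are local existence results with nuclei \cite{CdSN}, modified scattering for small localized solutions of massive Dirac-Hartree equations \cite{CKLY}, and scattering results for a massless reduced model \cite{DSM}.

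In this paper we show that in the massless case the missing bounds do not exist, however small $\kappa$ is: bounded solutions are exceptional. Growth of Sobolev norms has been established for several Hamiltonian equations \cite{CKSTT,Hani,HPTV,GG,GLPR,Chen}, where it takes place above the regularity of a conserved energy. Here it is the energy norm itself that grows. The result can be seen as a dynamical, mean-field form of the pathology that Brown and Ravenhall \cite{BR} pointed out for two interacting Dirac electrons.

The starting point is Bondi's observation \cite{Bondi}, realized in optics in \cite{Wim}, that two interacting bodies with masses of opposite signs can accelerate together indefinitely. In our setting, a wave packet of negative energy following one of positive energy pushes it forward, and both frequencies increase. The obstacle is that the same repulsion defocuses the leading packet. At weak coupling this happens long before its frequency has changed appreciably, and since $1/|x|$ is superharmonic in $\mathbb R^3$ no static distribution of electrons can trap it.

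We get around this with a third packet. Near the speed of light only the transverse directions need trapping, and a packet in a highly excited transverse state, whose charge lies mostly off the axis, acts as a converging lens. A charge $q$ at distance $R$ pushes with a force $qR^{-2}$ but defocuses only with strength $qR^{-3}$, so the lens can be given a charge of order $qR^{-3}$. For large $R$ it costs much less energy than the other two packets gain during its lifetime.

\medskip
\noindent\textbf{Notations.} We set $D_z=-i\partial_z$, $|D|=(-\Delta)^{1/2}$ and $\langle y\rangle=(1+|y|^2)^{1/2}$. Scalar products are antilinear in the first slot, and $\|\cdot\|$ is the $L^2$ norm. The operator $H$ is the distinguished self-adjoint realization of \eqref{H}. We call $s\ge1/2$ \emph{admissible} if the domain of $|H|^s$ is $H^s$. The value $s=1/2$ is always admissible (Lemma \ref{form}), and in the absence of nuclei so is every $s\geq 1/2$. The phase space is the complete metric space
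\[
\Sigma^s=\big\{\Psi=(\psi_1,\dots,\psi_N)\in H^s(\mathbb R^n,\mathbb C^4)^N:\ \langle\psi_j,\psi_k\rangle=\delta_{jk}\big\}.
\]
For admissible $s$, each datum $\Psi_0$ generates a maximal solution $\Psi\in C([0,T^*);H^s)$.

\medskip
Our main result is the following.

\begin{theorem}\label{main}
Let $n=2,3$, $N\ge2$, $\kappa>0$ and $m=0$, and let $s$ be admissible. Then the data $\Psi_0$ for which the solution of \eqref{DF} satisfies
\begin{equation}\label{unb}
\sup_{0\le t<T^*}\|\Psi(t)\|_{H^s}=\infty
\end{equation}
form a dense $G_\delta$ subset of $\Sigma^s$.
\end{theorem}

For arbitrary mass we obtain a weaker conclusion. It excludes any a priori bound which is linear in the $H^s$ norm, even for short times.

\begin{theorem}\label{mass}
Let $n=2,3$, $N\ge2$, $\kappa>0$ and $m\ge0$, and let $s$ be admissible. For all $G,t_0>0$, the data $\Psi_0\in\Sigma^s$ such that
\[
\|\Psi(t)\|_{H^s}> G\|\Psi_0\|_{H^s}\qquad\text{for some }t\in[0,t_0]\cap[0,T^*)
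\]
are dense in $\Sigma^s$ for the $L^2$ norm.
\end{theorem}

\begin{remark}
By Theorem \ref{main}, every bounded solution is Lyapunov unstable, and generic solutions do not scatter in $H^s$. The same proof works with $\Sigma^s$ replaced by the whole of $(H^s)^N$, so there are unbounded solutions with arbitrarily small data. There is no conflict with results in weighted spaces, since our perturbations are placed far from the origin.
\end{remark}

\begin{remark}
The hypothesis $N\ge2$ is necessary, as \eqref{DF} is linear for $N=1$. The negative spectrum is also necessary when $s=1/2$: if the equations are projected on the positive spectral subspace of $H$, the energy controls the $H^{1/2}$ norm by Lemma \ref{form}.
\end{remark}

\begin{remark}
We do not decide whether $T^*$ can be finite, nor whether Theorem \ref{main} holds for $m>0$. The proof uses the cancellation of self-interaction by the exchange term, and does not cover the reduced model in which that term is dropped.
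\end{remark}

\begin{remark}
The use of Baire's theorem to turn arbitrarily large growth into unbounded orbits is due to Hani \cite{Hani}; see also \cite{GG}. Chen \cite{Chen} combined it with large spatial translations for the half-wave equation on the line, and Subsection \ref{strategy} follows the same pattern. Our formal expansions are in the spirit of \cite{Hag,Car}. The new ingredients are the three-packet configuration and the proof that it persists long enough.
\end{remark}

Section \ref{setup} treats the Cauchy problem and the finite-dimensional system that governs the packets. Section \ref{proof} contains the proofs of the theorems. The facts we need on transverse bound states are gathered in an appendix.

\section{The setup}\label{setup}

\subsection{The Cauchy problem}
Let $H_l$ be the distinguished realization of $\mathcal D_n-\nu_l/|x-x_l|$, and let $\chi_l\in C_c^\infty$ be cutoffs with disjoint supports, equal to $1$ near $x_l$. The domain of $H$ consists of the $\psi$ such that $\chi_l\psi\in\operatorname{Dom}H_l$ for all $l$ and $(1-\sum_l\chi_l)\psi\in H^1$; cf.\ \cite{Nen}.

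\begin{lemma}\label{form}
The space $\mathcal X=\operatorname{Dom}|H|^{1/2}$ equals $H^{1/2}$, with equivalent norms.
\end{lemma}

\begin{proof}
Morozov and M\"uller proved that $|H_l|\ge c|D|$ with $c>0$ for $0\le\nu_l<(n-1)/2$; see \cite[Theorem 1]{MM2} and \cite[Theorem 1.1]{MM3}. Conjugation by $\beta$ covers negative charges. By interpolation $\chi_l$ maps $\mathcal X$ into $\operatorname{Dom}|H_l|^{1/2}$, and $1-\sum\chi_l$ maps it into $H^{1/2}$. Hence $\mathcal X\subset H^{1/2}$. By duality and Kato's inequality $|x|^{-1}\lesssim|D|$,
\[
\|f\|_{\mathcal X}\simeq\|(H+i)f\|_{\mathcal X^*}\lesssim\|(H+i)f\|_{H^{-1/2}}\lesssim\|f\|_{H^{1/2}}
\]
for test functions $f$ supported away from the nuclei. These are dense in $H^{1/2}$.
\end{proof}

The inequalities of Kato, Sobolev and Hardy-Littlewood-Sobolev give
\begin{equation}\label{tri}
\|W*(f_1f_2)\|_{L^\infty}\lesssim\|f_1\|_{H^{1/2}}\|f_2\|_{H^{1/2}},\qquad
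\|(W*(f_1f_2))f_3\|\lesssim\prod_{j=1}^3\|f_j\|_{H^{s_j}},
\end{equation}
where $(s_1,s_2,s_3)$ is $(\frac18,\frac18,\frac34)$ or a permutation of $(0,\frac12,\frac12)$. With the fractional Leibniz rule they also bound $\|(W*(f_1f_2))f_3\|_{H^s}$ by the sum of the three products with one factor in $H^s$ and two in $H^{1/2}$; cf.\ \cite{Len}. For admissible $s$ the group $e^{-itH}$ is bounded on $H^s$. The contraction principle therefore gives local existence, uniqueness and continuous dependence in $H^s$, and $T^*<\infty$ only if the $H^{1/2}$ norm is unbounded.

We call \eqref{DF} with $H=\mathcal D_n$ the \emph{free system}. It is invariant under translations and under the $L^2$-preserving scaling $\Psi\mapsto\lambda^{n/2}\Psi(\lambda t,\lambda x)$. The next lemma transfers growth from the free system to the general one.

\begin{lemma}\label{limit}
Let $\Phi\in C([0,t_*];H^s)$ solve the free system. Let $\Psi_p$ solve \eqref{DF} on $[0,t_*]$ with operators $\mathcal D_n+\mathcal V_p$ of the form \eqref{H}, and be uniformly bounded in $H^{1/2}$. Suppose that for some $r_p\to\infty$
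\[
\sup_{|x|\le r_p}|\mathcal V_p(x)|\to0,\qquad \|\Psi_p(0)-\Phi(0)\|_{L^2(|x|\le r_p)}\to0 .
\]
Then $\|\Phi(t_*)\|_{\dot H^s}\le\liminf\|\Psi_p(t_*)\|_{\dot H^s}$.
\end{lemma}

\begin{proof}
Write the nonlinearity as $\mathbb W[\Psi]\Psi$, where $\mathbb W[\Psi]$ is an $N\times N$ matrix of potentials. Let $\theta_p=\theta(\cdot/r_p)$, where $\theta$ is a real cutoff supported in $|x|\le1$ and equal to $1$ for $|x|\le1/2$. Then $\Xi_p=\theta_p\Psi_p-\Phi$ satisfies
\[
(i\partial_t-\mathcal D_n)\Xi_p=(\theta_p\mathcal V_p-[\mathcal D_n,\theta_p])\Psi_p+\big(\mathbb W[\theta_p\Psi_p]\theta_p\Psi_p-\mathbb W[\Phi]\Phi\big)+\mathbb W_p'(\Xi_p+\Phi),
\]
with $\mathbb W'_p=\mathbb W[\Psi_p]-\mathbb W[\theta_p\Psi_p]$. In $L^2$ the first term is $o(1)$, and the second is $O(\|\Xi_p\|)$ by \eqref{tri}. The matrix $\mathbb W_p'$ is uniformly bounded, and it is $O(1/r_p)$ for $|x|\le r_p/4$. So the third term is $O(\|\Xi_p\|)+o(1)$. Gronwall's lemma gives $\Psi_p(t_*)\to\Phi(t_*)$ in $L^2_{\rm loc}$, hence weakly in $L^2$, and the claim follows by lower semicontinuity.
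\end{proof}

\subsection{Two electrons moving along an axis}
Consider the free system with $N=2$, and let $h>0$ be small. We look for solutions
\begin{equation}\label{ansatz}
\psi_1=\frac h{\sqrt\kappa}\begin{pmatrix}u\\0\end{pmatrix},\qquad \psi_2=\frac1{\sqrt\kappa}\begin{pmatrix}0\\v\end{pmatrix},
\end{equation}
with $u,v$ valued in $\mathbb C^2$. Then $\psi_1^*\psi_2=0$, and each electron feels only the density of the other. From now on we use the moving coordinates $x=(y,z)$, where $y=(x_1,\dots,x_{n-1})$ and $z=x_n-t$. After a constant unitary change of basis in each block, the equations become
\begin{equation}\label{uv}
\begin{cases}
i\partial_tu=\mathcal Ku+(W*|v|^2)u,\\
i\partial_tv=\mathcal Kv+h^2(W*|u|^2)v,
\end{cases}
\qquad \mathcal K=\begin{pmatrix}0&\mathcal Q\\ \mathcal Q^*&-2D_z\end{pmatrix}.
\end{equation}
Here $\mathcal Q=D_y$ if $n=2$. If $n=3$, then $\mathcal Q=D_{y_1}\mp iD_{y_2}$, with the upper sign for $u$ and the lower one for $v$. In all cases $\mathcal Q\mathcal Q^*=-\Delta_y$.

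Let $\ell\ge4$ be an even integer. If $n=3$, let $\mathsf r$ be the rotation of $y$ by $2\pi/\ell$, and put $S(a,b)=(a\circ\mathsf r,e^{\mp2\pi i/\ell}b\circ\mathsf r)$. If $n=2$, let $\mathsf r$ be the reflection $y\mapsto-y$, and put $S(a,b)=(a\circ\mathsf r,-b\circ\mathsf r)$. The operator $S$ commutes with $\mathcal K$. By uniqueness, the conditions $Su=u$ and $Sv=v$ are preserved by \eqref{uv}.

\subsection{The reduced dynamics}\label{reduced}
A negative-energy packet of frequency $kh^{-2}$, at distance $d$ behind a point charge $h^2$, has transverse Hamiltonian $h^2\mathcal A(k,d)$, where
\[
\mathcal A(k,d)=\frac{\Delta_y}{2k}+\frac1{\sqrt{|y|^2+d^2}}\qquad\text{on }L^2(\mathbb R^{n-1}).
\]
By scaling, this operator is unitarily equivalent to $d^{-1}\mathcal A(kd,1)$. For even $\ell\ge0$ we select a sector $\mathfrak h_\ell$, and a positive eigenvalue $e_\ell(\lambda)$ of $\mathcal A(\lambda,1)$ which is simple in that sector.
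\begin{itemize}
\item If $n=3$, $\mathfrak h_\ell$ consists of the functions $e^{i\ell\arg y}f(|y|)$, and $e_\ell$ is the largest eigenvalue in $\mathfrak h_\ell$.
\item If $n=2$, $\mathfrak h_\ell$ consists of the even functions, and $e_\ell$ is the eigenvalue whose eigenfunction has $\ell$ zeros.
\end{itemize}
Let $\phi$ be the normalized eigenfunction, and $\Gamma_\ell(\lambda)$ the distance from $e_\ell(\lambda)$ to the rest of the spectrum in $\mathfrak h_\ell$. Put
\[
\gamma^\parallel_\ell(\lambda)=\int\langle y\rangle^{-3}|\phi|^2dy,\qquad \gamma_\ell^\perp(\lambda)=\frac1{n-1}\int\big(\Delta\langle y\rangle^{-1}\big)|\phi|^2dy .
\]
The following lemma, proved in the appendix, says that the ground state defocuses while suitable excited states focus.

\begin{lemma}\label{states}
{\rm(a)} As $\lambda\to\infty$ we have $e_0\to1$, $\gamma_0^\parallel\to1$, $\gamma_0^\perp\to-1$ and $\sqrt\lambda\,\Gamma_0\to2$.

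{\rm(b)} There are $\lambda_*,\gamma_*,c_*>0$ and $\delta_*\in(0,\frac1{100}]$ such that, for all large even $\ell$ and $1\le\lambda/(\lambda_*\ell^2)\le(1+\delta_*)^2$,
\[
|\gamma_\ell^\perp(\lambda)/\gamma_*-1|\le\tfrac1{50},\qquad \sqrt\lambda\,\Gamma_\ell(\lambda)\ge c_* .
\]
\end{lemma}

The index $0$ will refer to the positive-energy packet, $1$ to the lens, and $2$ to the pushing packet. Set $\ell_1=\ell$, $\ell_2=0$ and $E_j(k,d)=e_{\ell_j}(kd)/d$. By the Feynman-Hellmann formula and the bound $\|\nabla\phi\|^2\le2\lambda$,
\begin{equation}\label{FH}
0<\partial_kE_j\le\frac1{kd},\qquad 0<-\partial_dE_j=\frac{\gamma^\parallel_{\ell_j}(kd)}{d^2}\le\frac1{d^2}.
\end{equation}
Given charges $q_1,q_2>0$, the reduced system in the slow time $\tau$ is
\begin{equation}\label{ode}
\dot d_j=\partial_kE_j(k_j,d_j),\quad \dot k_j=-\partial_dE_j(k_j,d_j)\quad(j=1,2),\qquad \dot k_0=q_1\dot k_1+q_2\dot k_2 .
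\end{equation}
Dots always denote $\tau$-derivatives. The stiffness and the frequency of the transverse well seen by packet $0$ are
\begin{equation}\label{g}
g=\sum_{j=1,2}\frac{q_j}{d_j^3}\,\gamma^\perp_{\ell_j}(k_jd_j),\qquad \omega=\sqrt{g/k_0}.
\end{equation}

\begin{proposition}\label{traj}
Let $q,G>0$. There are an even $\ell\ge4$, charges $0<q_1\le q_2=q$, and a smooth positive solution of \eqref{ode} on an interval $[0,T]$, such that
\begin{enumerate}
\item $1\le d_1\le2$ and $d_2\ge3$ on $[0,T]$;
\item $g>0$ and $2\omega<\Gamma_{\ell_j}(k_jd_j)/d_j$ on $[0,T]$, for $j=1,2$;
\item $q_jk_j(0)\le k_0(0)$ for $j=1,2$, and $k_0(T)\ge Gk_0(0)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first choose $R$ large and then let $\ell\to\infty$. With $\Lambda=\lambda_*\ell^2$, take
\begin{gather*}
T=\delta_*\Lambda,\qquad q_1=\frac{5q}{4\gamma_*R^3},\qquad (k_1,d_1)(0)=(\Lambda,1),\\
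(k_2,d_2)(0)=(\Lambda R^{-5/2},R),\qquad k_0(0)=qk_2(0).
\end{gather*}
By \eqref{FH} all five functions increase and exist for $\tau\ge0$, and $k_0\ge qk_2$. Moreover $d_1$ and $k_1/\Lambda$ stay in $[1,1+\delta_*]$ up to time $T$, so Lemma \ref{states}(b) applies to packet $1$.

Since $k_2d_2\ge\Lambda R^{-3/2}\to\infty$, Lemma \ref{states}(a) applies to packet $2$, uniformly in $\tau$. Conservation of $E_2$ gives $d_2=R(1+o(1))$, and then $\dot k_2=R^{-2}(1+o(1))$. Therefore
\[
\frac{k_0(T)}{k_0(0)}\ge\frac{k_2(T)}{k_2(0)}\ge\delta_*R^{1/2}(1+o(1)),\qquad \frac{q_1k_1(0)}{k_0(0)}=\frac5{4\gamma_*R^{1/2}} .
\]
This proves (1) and (3) for large $R$. Next,
\[
\frac{R^3g}q=\frac{5\gamma_\ell^\perp(k_1d_1)}{4\gamma_*d_1^3}-1+o(1)\in\Big[\frac18,\frac12\Big],\qquad\text{so}\qquad 4\omega^2\le\frac2{R^3k_2}\le\frac2{R^{1/2}\Lambda}.
\]
The square of $\Gamma_{\ell_j}/d_j$ equals $(4+o(1))/(R^3k_2)$ for $j=2$, and is at least $c_*^2/(4\Lambda)$ for $j=1$. This gives (2) for large $R$.
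\end{proof}

\section{Proof of Theorems \ref{main} and \ref{mass}}\label{proof}

\subsection{The strategy}\label{strategy}
Both theorems follow from the fact that an arbitrarily small charge can produce an arbitrarily large amplification.

\begin{proposition}\label{ampl}
Let $n=2,3$, $\kappa>0$, $s\ge1/2$ and $\delta,G>0$. The free system with $N=2$ has a nonzero solution $\Phi=(\varphi_1,\varphi_2)\in C([0,t_*];H^s)$, with Schwartz initial data, such that
\[
\langle\varphi_1,\varphi_2\rangle=0,\qquad\|\Phi(0)\|\le\delta,\qquad \|\Phi(t_*)\|_{\dot H^s}>G\|\Phi(0)\|_{\dot H^s}.
\]
\end{proposition}

Let us assume this for the moment. Take $\delta<1$, and complete $\Phi$ to an $N$-tuple by zeros. Given $\Psi_0=(\psi_{0,j})\in\Sigma^s$, $b\in\mathbb R^n$ and $\lambda\ge1$, consider the functions
\[
\sqrt{1-\|\varphi_j(0)\|^2}\;\psi_{0,j}(x)+\lambda^{n/2}\varphi_j(0,\lambda(x-b)),\qquad j=1,\dots,N.
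\]
Their Gram matrix tends to the identity as $|b|\to\infty$ or $\lambda\to\infty$. Orthonormalizing them by means of its inverse square root, we obtain a datum $\Psi_0^{b,\lambda}\in\Sigma^s$. Let $\Psi^{b,\lambda}$ be the corresponding solution.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal O_M\subset\Sigma^s$ be the set of data whose solution has $H^s$ norm larger than $M$ at some time in $[0,T^*)$. It is open, and \eqref{unb} defines the set $\bigcap_{M\in\mathbb N}\mathcal O_M$. By Baire's theorem it suffices to show that $\mathcal O_M$ is dense.

Apply Proposition \ref{ampl} with $G=M/\delta$, and rescale $\Phi$ so that $\|\Phi(0)\|_{\dot H^s}=\delta$. Then $\|\Phi(t_*)\|_{\dot H^s}>M$. For large $|b|$ we have $\|\Psi_0^{b,1}-\Psi_0\|_{H^s}\lesssim\delta(1+\|\Psi_0\|_{H^s})$. Suppose that $\Psi_0^{b,1}\notin\mathcal O_M$ along a sequence $|b|\to\infty$. The solutions $\Psi^{b,1}(t,b+x)$ are then global and bounded by $M$, and they satisfy the hypotheses of Lemma \ref{limit} with radii $|b|/2$. Hence $\|\Phi(t_*)\|_{\dot H^s}\le M$, a contradiction. Since $\delta$ is arbitrary, $\mathcal O_M$ is dense.
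\end{proof}

\begin{proof}[Proof of Theorem \ref{mass}]
Fix $b$ away from the nuclei and let $\lambda\to\infty$. Then
\[
\|\Psi_0^{b,\lambda}-\Psi_0\|\le2\delta+o(1),\qquad \lambda^{-s}\|\Psi_0^{b,\lambda}\|_{H^s}\to\|\Phi(0)\|_{\dot H^s}.
\]
Suppose that along a sequence $\|\Psi^{b,\lambda}(t)\|_{H^s}\le G\|\Psi^{b,\lambda}_0\|_{H^s}$ on $[0,t_0]\cap[0,T^*)$, so that $T^*>t_0$. Lemma \ref{limit} applies to $\lambda^{-n/2}\Psi^{b,\lambda}(t/\lambda,b+x/\lambda)$ with radii $\sqrt\lambda$, since the rescaled mass and potential are $O(1/\lambda)$ on these balls. It gives $\|\Phi(t_*)\|_{\dot H^s}\le G\|\Phi(0)\|_{\dot H^s}$, a contradiction.
\end{proof}

It remains to prove Proposition \ref{ampl}. We fix a trajectory as in Proposition \ref{traj} and let $h\to0$; implicit constants may depend on the trajectory. We set $\tau=h^4t$, build three packets which follow the trajectory for $0\le t\le Th^{-4}$, and show that the exact solution stays close to them.

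\subsection{The wave packets}
Let $\mathcal S$ be the space of smooth functions of $\tau\in[0,T]$ with values in the Schwartz space of the variables $(Y,Z)\in\mathbb R^{n-1}\times\mathbb R$. Let $\chi$ be a smooth cutoff supported in $[-\frac14,\frac14]$ and equal to $1$ near $0$. For $a,b\in\mathcal S$ and $j=1,2$ define
\begin{align*}
\mathcal J_0(a,b)&=\frac{\chi(z)}{h(h\varrho)^{(n-1)/2}}\;e^{i(k_hz-\theta_0)/h^4}\begin{pmatrix}a\\h^3b\end{pmatrix}\Big(\tau,\frac y{h\varrho},\frac z{h^2}\Big),\\
\mathcal J_j(a,b)&=\frac{\chi(z+d_j)}{h^{1/2}}\;e^{-i(k_j(z+d_j)+\theta_j)/h^2}\begin{pmatrix}a\\h^2b\end{pmatrix}\Big(\tau,y,\frac{z+d_j}h\Big).
\end{align*}
The real functions $\theta_0,\theta_1,\theta_2$, $k_h=k_0+O(h)$ and $\varrho=(gk_0)^{-1/4}+O(h)$ of $\tau$ are chosen below. The three packets are supported in slabs at mutual distance at least $1/2$.

Their transverse operators are
\[
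\mathcal L_0=-\omega\mathcal N,\quad \mathcal N=\tfrac12\big(-\Delta_Y+|Y|^2-(n-1)\big),\qquad \mathcal L_j=E_j-\mathcal A(k_j,d_j),
\]
acting in $\mathfrak h_0$ and $\mathfrak h_{\ell_j}$ respectively. Let $\phi_j(\tau,Y)$, $j=0,1,2$, span their kernels. We take it normalized and with real radial part, so that $\langle\phi_j,\partial_\tau\phi_j\rangle=0$. The reduced resolvents $\mathcal L_j^{-1}$ preserve $\mathcal S$ (see the appendix).

\begin{proposition}\label{packets}
For every $K$ there are $S$-invariant packets $w_j=\mathcal J_j(a_j,b_j)$, $j=0,1,2$, with $\|w_j(t)\|=1$ and the following properties. Put
\[
V=\sum_{j=1,2}q_jW*|w_j|^2,\qquad U=W*|w_0|^2,
\]
\[
\mathcal P_0=i\partial_t-\mathcal K-V,\qquad \mathcal P_1=\mathcal P_2=i\partial_t-\mathcal K-h^2U.
\]
\begin{enumerate}
\item In $\mathcal S$ we have $a_j=a_j^{(0)}+O(h)$ and $b_j=O(1)$, where $a_j^{(0)}=\xi_j(\tau,Z)\phi_j(\tau,Y)$.
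\item $\mathcal P_jw_j=O(h^K)$ in $L^2$, uniformly for $0\le t\le Th^{-4}$.
\item For each $f\in\mathcal S$ there is $b=O(1)$, linear in $f$, such that $\mathcal J_jf:=\mathcal J_j(f,b)$ satisfies, in the same sense,
\begin{equation}\label{mode}
\mathcal P_j\mathcal J_jf=h^2\mathcal J_j\mathcal L_jf+O(h^3).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
We first work with formal power series in $h$, without cutoffs, and write $F^{(p)}$ for the coefficient of $h^p$ in $F$. In the formal potentials each density is divided by its integral. They are expanded by Taylor's formula for $W(x-x')$ in the scaled variables of the two packets involved, and are radial in $Y$ (even, if $n=2$). The following facts are immediate from the scalings.
\begin{itemize}
\item On packets $1$ and $2$ we have $U=W+h^2\mathcal U$, and $\mathcal U^{(p)}$ depends only on the coefficients of order $\le p$ of $a_0,b_0,\varrho$.
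\item The coefficient of order $p$ of any derivative of $V$ at $0$ depends only on the coefficients of order $\le p$ of $a_j,b_j$, $j=1,2$. If $a_j^{(0)}=\xi_j\phi_j$, then by \eqref{FH}--\eqref{g}
\[
\partial_zV(0)=-\dot k_0+O(h),\qquad g_h:=\frac{\Delta_yV(0)}{n-1}=g+O(h).
\]
\end{itemize}
We argue by induction on $p\geq0$. Assume that all coefficients of order $<p$ of the profiles and of $k_h,\varrho$ are known, and hence those of $\mathcal U$.

\emph{Step 1: packets $1$ and $2$.} The two components of $\mathcal P_jw_j=0$, the first divided by $h^2$, are
\begin{equation}\label{neg}
\mathcal M_ja_j=\mathcal Qb_j,\qquad \big(h^4\mathcal M_j-2(k_j-hD_Z)\big)b_j=\mathcal Q^*a_j,
\end{equation}
where
\[
\mathcal M_j=ih^2\partial_\tau-h\dot d_jD_Z+h\dot k_jZ+k_j\dot d_j+\dot\theta_j-U(Y,hZ-d_j).
\]
We define $\theta_j$ by $\theta_j(0)=0$ and
\begin{equation}\label{phase}
k_j\dot d_j+\dot\theta_j=E_j+h^2\int\mathcal U(Y,-d_j)|\phi_j|^2dY .
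\end{equation}
The second equation in \eqref{neg} determines $b_j$ by a Neumann series, and gives $\mathcal Qb_j=\frac12(k_j-hD_Z)^{-1}\Delta_Ya_j+O(h^4)$. Dropping the index $j$, the first equation becomes $(\mathcal L+\sum_{r\ge1}h^r\mathcal L^{(r)})a=0$, with
\begin{align*}
\mathcal L^{(1)}&=-\Big(\dot d+\frac{\Delta_Y}{2k^2}\Big)D_Z+\big(\dot k-\partial_zW(Y,-d)\big)Z,\\
\mathcal L^{(2)}&=i\partial_\tau-\frac{\Delta_Y}{2k^3}D_Z^2-\frac12\partial_z^2W(Y,-d)Z^2-\mathcal U^{(0)}(Y,-d)+\int\mathcal U^{(0)}(Y',-d)|\phi|^2dY' .
\end{align*}
Let $\Pi$ be the projection on $\phi$ in the variable $Y$. The first two equations in \eqref{ode} say exactly that $\Pi\mathcal L^{(1)}\Pi=0$. Applying $1-\Pi$ to the equation of order $p$ gives
\begin{equation}\label{perp}
(1-\Pi)a^{(p)}=-\mathcal L^{-1}(1-\Pi)\sum_{r=1}^p\mathcal L^{(r)}a^{(p-r)},
\end{equation}
whose right side is known. Write $\Pi a^{(p)}=\xi^{(p)}\phi$. We apply $\Pi$ to the equation of order $p+2$, and eliminate $(1-\Pi)a^{(p+1)}$ by the analogue of \eqref{perp}. The coefficient $\mathcal U^{(p)}$, which is not yet known, occurs only in $\Pi\mathcal L^{(p+2)}a^{(0)}$, where it cancels by \eqref{phase}. What remains is
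\begin{equation}\label{long}
i\partial_\tau\xi^{(p)}+\mathcal H(\tau)\xi^{(p)}=\text{known terms},
\end{equation}
with right side zero for $p=0$. Here
\[
\mathcal H=\big\langle\phi,\big(\mathcal L^{(2)}-i\partial_\tau-\mathcal L^{(1)}\mathcal L^{-1}\mathcal L^{(1)}\big)\phi\big\rangle_{L^2_Y}
\]
is a symmetric polynomial of degree at most $2$ in $(Z,D_Z)$, smooth in $\tau$. Its propagator is unitary and preserves the Schwartz space. We solve \eqref{long} with a normalized Gaussian datum for $p=0$, and with zero datum for $p\ge1$. This determines $a_j^{(p)}$ and $b_j^{(p)}$, and hence the derivatives of $V$ at $0$ up to order $h^p$.

\emph{Step 2: packet $0$.} The components of $\mathcal P_0w_0=0$, multiplied by $h^{-2}$ and $h$ respectively, are
\begin{equation}\label{pos}
\mathcal M_0a_0=\varrho^{-1}\mathcal Qb_0,\qquad \big(h^6\mathcal M_0+2(k_h+h^2D_Z)\big)b_0=\varrho^{-1}\mathcal Q^*a_0,
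\end{equation}
where
\[
\mathcal M_0=ih^2\Big(\partial_\tau-\frac{\dot\varrho}\varrho\Big(Y\cdot\nabla_Y+\frac{n-1}2\Big)\Big)-\dot k_hZ+\frac{\dot\theta_0-V(h\varrho Y,h^2Z)}{h^2}.
\]
We impose $k_h(0)=k_0(0)$, $\theta_0(0)=0$ and the identities of formal series
\[
\dot k_h=-\partial_zV(0),\quad \varrho=(g_hk_h)^{-1/4},\quad \omega_h=\sqrt{g_h/k_h},\quad \dot\theta_0=V(0)+\frac{n-1}2h^2\omega_h .
\]
They make sense because $g,k_0>0$. Eliminating $b_0$, we get
\[
-\omega_h\mathcal Na_0+h^2(i\partial_\tau+\mathcal R)a_0=0 .
\]
The series $\mathcal R$ consists of differential operators with polynomial coefficients in $(Y,Z)$. By Step 1, $k_h,\varrho,\omega_h$ and $\mathcal R$ are known up to order $p$. With $\Pi$ now the projection on the Gaussian $\phi_0$, the equation splits into
\[
(1-\Pi)a_0=h^2(\omega_h\mathcal N)^{-1}(1-\Pi)(i\partial_\tau+\mathcal R)a_0,\qquad \Pi(i\partial_\tau+\mathcal R)a_0=0 .
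\]
The first part gives $(1-\Pi)a_0^{(p)}$. The operator $\mathcal R^{(0)}$ is a real combination of the dilation generator in $Y$ and of $\Delta_YD_Z$, $Z^2$, $Z|Y|^2$, $|Y|^4$. So at order $p$ the second part is again of the form \eqref{long}, and we solve it in the same way. This completes the induction.

\emph{Step 3: truncation.} We truncate all series at a high order and restore the cutoffs. The cutoffs produce errors $O(h^\infty)$, since the profiles are Schwartz functions. For $x,x'$ in different slabs all derivatives of $W(x-x')$ are bounded. The Taylor remainders are therefore bounded by a high power of $h$ times a polynomial in the scaled variables. This gives (2), with $V,U$ formed from the normalized densities.

As these potentials are real, $\frac d{dt}\|w_j\|^2=O(h^K)$. We may thus divide $w_j$ by $\|w_j(t)\|=1+O(h)$ without affecting (1) or (2). All the operations respect the sectors, so the $w_j$ are $S$-invariant.

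Finally, given $f$, choose $b$ so that the second equation in \eqref{neg} or \eqref{pos} holds for $(f,b)$ up to $O(h^4)$. The first equation then has defect $\mathcal L_jf+O(h)$, which proves (3).
\end{proof}

\subsection{The main estimate}
The linearized coupling between the packets has size $h^3$, while we need times of order $h^{-4}$. Gronwall's lemma alone would lose a factor $e^{C/h}$. We avoid this loss by a normal form correction to the $L^2$ norm, made possible by condition (2) of Proposition \ref{traj}.

\begin{proposition}\label{stab}
Let $M$ be large enough, take $K=2M$ in Proposition \ref{packets}, and set $w=\sqrt{q_1}w_1+\sqrt{q_2}w_2$. Let $(u,v)$ solve \eqref{uv} with the same initial data as $(w_0,w)$. Suppose that it exists and satisfies $\|(u,v)\|_{H^{1/2}}\le h^{-10}$ on $[0,Th^{-4}]$. Then, for small $h$,
\begin{equation}\label{boot}
\|u-w_0\|+\|v-w\|\le h^M\qquad\text{on }[0,Th^{-4}].
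\end{equation}
\end{proposition}

\begin{proof}
We assume \eqref{boot} on an initial subinterval and improve it. The letter $\varepsilon$ stands for any quantity of size $O(h^{3M/2-C})$, measured in $L^2$ if it is a function. The constant $C$ may change from line to line but is independent of $M$.

\emph{Step 1: removing the phases.} Write
\[
u-w_0=c_0w_0+u^\perp,\qquad v-w=c_1w_1+c_2w_2+v^\perp,\qquad X^2=h^2\|u^\perp\|^2+\|v^\perp\|^2,
\]
with $u^\perp\perp w_0$ and $v^\perp\perp w_1,w_2$. Put $\tilde V=W*|v|^2-V$ and $\tilde U=W*|u|^2-U$. These functions are real and bounded, and
\[
\mathcal P_0u=\tilde Vu,\qquad \mathcal P_1v=h^2\tilde Uv.
\]
Every packet $e=\mathcal J_j(a,b)$ with $a,b=O(1)$ has $\|e\|_{H^1}=O(h^{-4})$. By \eqref{tri} and the inequality $\|f\|_{H^{1/8}}^2\le\|f\|^{3/2}\|f\|^{1/2}_{H^{1/2}}$,
\begin{equation}\label{small}
\|\tilde Ve\|+\|\tilde Ue\|\lesssim h^{M-C},\qquad \big(W*(|u-w_0|^2+|v-w|^2)\big)e=\varepsilon .
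\end{equation}
We shall use the identity
\begin{equation}\label{pair}
i\frac d{dt}\langle e,f\rangle=\langle e,\mathcal P_jf\rangle-\langle\mathcal P_je,f\rangle .
\end{equation}
Together with \eqref{small} and the disjointness of the supports, it gives
\begin{equation}\label{c}
i\frac{dc_0}{dt}=\langle w_0,\tilde Vw_0\rangle+\varepsilon,\qquad i\frac{dc_j}{dt}=h^2\sqrt{q_j}\langle w_j,\tilde Uw_j\rangle+\varepsilon\quad(j=1,2).
\end{equation}
The main terms are real, so $\Re c_j=\varepsilon$ for all $j$. When they multiply a packet, $\tilde V$ and $\tilde U$ may therefore be replaced, up to $\varepsilon$, by
\[
V'=2W*\Re(w^*v^\perp),\qquad U'=2W*\Re(w_0^*u^\perp).
\]
Let $\Pi_j^\perp$ be the projection orthogonal to $w_j$. Using \eqref{c} we obtain
\begin{equation}\label{perp1}
\begin{aligned}
\mathcal P_0u^\perp&=\tilde Vu^\perp+\Pi_0^\perp(V'w_0)+\varepsilon,\\
\mathcal P_1v^\perp&=h^2\tilde Uv^\perp+h^2\sum_{j=1,2}\sqrt{q_j}\,\Pi_j^\perp(U'w_j)+\varepsilon .
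\end{aligned}
\end{equation}

\emph{Step 2: the leading coupling.} The densities defining $V'$ and $U'$ are invariant under $\mathsf r$. We may thus average the kernel $W(x-x')$ in $x'$ over the group generated by $\mathsf r$. The only invariant polynomials of degree at most $3$ in $y'$ are combinations of $1$ and $|y'|^2$. For $x'$ in slab $0$ and $x$ in slab $1$ or $2$, the averaged kernel is consequently
\[
W(x)+h^2\sum_{\mu=1,2}F_\mu(x)\pi_\mu(x')+O(|y'|^4+z'^2),
\]
where
\[
\pi_1=\frac z{h^2},\qquad \pi_2=\frac{|y|^2}{h^2},\qquad F_1=-\partial_zW,\qquad F_2=\frac{\Delta_yW}{2(n-1)} .
\]
We have $\|\pi_\mu w_0\|\lesssim1$ and $\|(|y|^4+z^2)w_0\|\lesssim h^4$. Define
\[
\zeta_\mu=h\langle\pi_\mu w_0,u^\perp\rangle,\qquad \eta_\mu=\langle F_\mu w,v^\perp\rangle;
\]
both are $O(X)$. The term $W(x)$ contributes a constant to $V'$, which $\Pi_0^\perp$ removes. It contributes nothing to $U'$, since $u^\perp\perp w_0$. So \eqref{perp1} becomes
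\begin{equation}\label{perp2}
\begin{aligned}
(\mathcal P_0-\tilde V)u^\perp&=2h^2\sum_\mu\Re\eta_\mu\;\Pi_0^\perp(\pi_\mu w_0)+O(h^4X)+\varepsilon,\\
(\mathcal P_1-h^2\tilde U)v^\perp&=2h^3\sum_{\mu,j}\sqrt{q_j}\,\Re\zeta_\mu\;\Pi_j^\perp(F_\mu w_j)+O(h^5X)+\varepsilon .
\end{aligned}
\end{equation}
The operators on the left are $i\partial_t$ minus self-adjoint operators. Hence
\begin{equation}\label{dX}
\frac d{dt}X^2=-4h^3\sum_\mu\Im(\zeta_\mu\eta_\mu)+O(h^5X^2)+\varepsilon X .
\end{equation}

\emph{Step 3: the correction.} Let $\Omega_1=0$, $\Omega_2=2\omega$, and
\[
f_{01}=Za_0^{(0)},\qquad f_{02}=(gk_0)^{-1/2}\Big(|Y|^2-\frac{n-1}2\Big)a_0^{(0)} .
\]
Then $\mathcal L_0f_{0\mu}=-\Omega_\mu f_{0\mu}$, and $\mathcal J_0f_{0\mu}$ equals $\pi_\mu w_0$ up to a multiple of $w_0$ and an error $O(h)$. For $j=1,2$ let $f_{j\mu}\in\mathcal S$ solve, in the sector $\mathfrak h_{\ell_j}$,
\begin{equation}\label{hom}
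(\Omega_\mu-\mathcal L_j)f_{j\mu}=\Big(F_\mu(Y,-d_j)-\int F_\mu(Y',-d_j)|\phi_j|^2dY'\Big)a_j^{(0)} .
\end{equation}
This is possible for $\mu=1$ because the right side is orthogonal to $\phi_j$. It is possible for $\mu=2$ because $2\omega$ is not in the spectrum of $\mathcal L_j$, by Proposition \ref{traj}(2). Set
\[
\zeta'_\mu=h\langle\mathcal J_0f_{0\mu},u^\perp\rangle=\zeta_\mu+O(hX),\qquad \eta'_\mu=\sum_{j=1,2}\sqrt{q_j}\langle\mathcal J_jf_{j\mu},v^\perp\rangle=O(X).
\]
From \eqref{pair}, \eqref{mode}, \eqref{small} and \eqref{perp2} we get
\begin{align*}
i\frac{d\zeta_\mu'}{dt}&=h^2\Omega_\mu\zeta'_\mu+O(h^3X)+\varepsilon,\\
i\frac{d\eta_\mu'}{dt}&=-h^2\sum_j\sqrt{q_j}\langle\mathcal J_j\mathcal L_jf_{j\mu},v^\perp\rangle+O(h^3X)+\varepsilon
=h^2(\eta_\mu-\Omega_\mu\eta'_\mu)+O(h^3X)+\varepsilon .
\end{align*}
In the last equality we used that $\mathcal J_j$ maps the right side of \eqref{hom} to $F_\mu w_j$, up to a multiple of $w_j$ and an error $O(h)$. It follows that
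\[
\frac d{dt}\Re(\zeta'_\mu\eta'_\mu)=h^2\Im(\zeta_\mu\eta_\mu)+O(h^3X^2)+\varepsilon X .
\]
By \eqref{dX}, the quantity $\mathcal E=X^2+4h\sum_\mu\Re(\zeta_\mu'\eta_\mu')=(1+O(h))X^2$ satisfies
\[
\frac{d\mathcal E}{dt}=O(h^4\mathcal E)+\varepsilon\sqrt{\mathcal E},\qquad \mathcal E(0)=0 .
\]
Gronwall's lemma on $[0,Th^{-4}]$ gives $X=\varepsilon$. The right sides of \eqref{c} are $O(X)+\varepsilon$, so also $c_j=\varepsilon$. The left side of \eqref{boot} is thus $O(h^{3M/2-C})$. For $M>2C$ and small $h$ this is at most $h^M/2$, which closes the continuity argument.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ampl}]
We may assume $G\ge1$. Apply Proposition \ref{traj} with $q=\kappa\delta^2/3$ and with $7G^2$ in place of $G$. Let $\Phi$ be given by \eqref{ansatz}, with $(u,v)(0)=(w_0,w)(0)$ as in Proposition \ref{stab}. For small $h$ we have $\kappa\|\Phi(0)\|^2=h^2+q_1+q_2\le\kappa\delta^2$.

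The Fourier transform of $w_0$ is concentrated, with rapidly decaying tails, within $O(h^{-2})$ of the point $(0,k_hh^{-4})$. For $j=1,2$, that of $w_j$ is concentrated within $O(h^{-1})$ of $(0,-k_jh^{-2})$. Hence
\[
\kappa\|\Phi(0)\|_{\dot H^s}^2\le(1+o(1))\Big[h^{2-8s}k_0(0)^{2s}+h^{-4s}\Big(\sum_{j=1,2}\sqrt{q_j}\,k_j(0)^s\Big)^2\Big]\le6h^{2-8s}k_0(0)^{2s}.
\]
Indeed, the second term in the bracket is negligible if $s>1/2$, and for $s=1/2$ we use $q_jk_j(0)\le k_0(0)$.

Suppose first that $\|(u,v)\|_{H^{1/2}}$ reaches $h^{-10}$ at some time $t_*\le Th^{-4}$. Then $\|\Phi(t_*)\|_{\dot H^{1/2}}\gtrsim h^{-9}$. Interpolation with the conserved $L^2$ norm gives $\|\Phi(t_*)\|_{\dot H^s}\gtrsim h^{-18s}$, and we are done.

Otherwise the solution exists up to $t_*=Th^{-4}$, and \eqref{boot} holds. All but $o(1)$ of the mass of $u(t_*)$ then lies at frequencies $(1+o(1))k_0(T)h^{-4}$. Therefore
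\[
\kappa\|\Phi(t_*)\|_{\dot H^s}^2\ge(1-o(1))h^{2-8s}k_0(T)^{2s}\ge(7-o(1))G^2h^{2-8s}k_0(0)^{2s},
\]
which proves the proposition.
\end{proof}

\section{Appendix: transverse bound states}

Put $\hbar=\lambda^{-1/2}$ and $P(y)=\langle y\rangle^{-1}$, so that $-\mathcal A(\lambda,1)=-\frac{\hbar^2}2\Delta-P$. The essential spectrum of $\mathcal A(\lambda,1)$ is $(-\infty,0]$. In each sector it is a Sturm-Liouville operator with a Coulomb tail, so it has infinitely many positive eigenvalues, all simple and smooth in $\lambda$.

If $e>0$, $f\in L^2$ and $(\mathcal A-e)f$ is a Schwartz function, then so is $f$. To see this, iterate the formula
\[
f=\Big(e-\frac{\hbar^2}2\Delta\Big)^{-1}\big(Pf-(\mathcal A-e)f\big),
\]
each use of which gains two derivatives and one power of decay. Thus the eigenfunctions are Schwartz functions, and the resolvents and reduced resolvents at positive energies preserve the Schwartz space, smoothly in the parameters. This covers \eqref{hom}, because $2\omega<\Gamma_{\ell_j}/d_j\le E_j$.

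We use two classical facts on the limit $\hbar\to0$.
\begin{itemize}
\item \emph{Harmonic approximation} \cite{Sim}. Let potentials $V_\hbar$ converge in $C^3$ near $y_0$ to a potential $V_0$ with a nondegenerate minimum at $y_0$. Suppose that outside each neighbourhood of $y_0$ they stay above $V_0(y_0)$ by a positive amount. Then the $j$-th eigenvalue of $-\frac{\hbar^2}2\Delta+V_\hbar$ is $\min V_\hbar+\hbar\mu_j+o(\hbar)$, where $\mu_j$ is the $j$-th eigenvalue of $-\frac12\Delta+\frac12V_0''(y_0)y\cdot y$, and the eigenfunction concentrates at $y_0$. The proof in \cite{Sim}, by localization and min-max, is written for a fixed potential. It uses only these properties, and applies equally on a half-line or among radial functions.
\item \emph{Bohr-Sommerfeld rule} \cite{Yaf}. In one dimension, uniformly for energies in a compact subset of $(0,1)$,
\[
I(e_\ell)=\pi\hbar\Big(\ell+\frac12\Big)+O(\hbar^2),\qquad I(e)=\int\sqrt{2(P-e)_+}\,dy .
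\]
Moreover, if $e_\ell\to e\in(0,1)$, then $|\phi|^2dy$ converges weakly to the probability measure proportional to $1_{\{P>e\}}(P-e)^{-1/2}dy$. Indeed, any semiclassical measure of the eigenfunctions is an invariant probability measure on the energy curve \cite[Chapter 5]{Zw}, which is a single periodic orbit.
\end{itemize}

\begin{proof}[Proof of Lemma \ref{states}]
(a) We have $-P=-1+\frac12|y|^2+O(|y|^4)$. The first two radial (or even) levels of the oscillator differ by $2$, and the ground state concentrates at $0$, where $\Delta P=-(n-1)$. This gives the four limits.

(b) It suffices to find $\lambda_*,\gamma_*,c_*>0$ such that $\gamma_\ell^\perp\to\gamma_*$ and $\liminf\sqrt\lambda\,\Gamma_\ell>c_*$ along every sequence with $\ell\to\infty$ and $\lambda/\ell^2\to\lambda_*$. The existence of $\delta_*$ then follows by contradiction.

Let $n=3$. In $\mathfrak h_\ell$ the operator $-\mathcal A(\lambda,1)$ is equivalent to $-\frac{\hbar^2}2\partial_r^2+V_\hbar$ on the half-line, where
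\[
V_\hbar=\frac\sigma{2r^2}-\frac1{\langle r\rangle},\qquad V_\hbar'=\frac1{r^3}\Big(\frac{r^4}{\langle r\rangle^3}-\sigma\Big),\qquad \sigma=\frac{\ell^2-1/4}\lambda\to\frac1{\lambda_*} .
\]
The function $r^4\langle r\rangle^{-3}$ increases from $0$ to $\infty$ with positive derivative. So $V_\hbar$ has a single critical point, a nondegenerate minimum. For $\lambda_*=5^{3/2}/16$ this point tends to $r=2$. The harmonic approximation gives the bound on the gap. Since $\Delta P=(r^2-2)\langle r\rangle^{-5}$, it also gives $\gamma_\ell^\perp\to\gamma_*=5^{-5/2}$.

Let $n=2$. We have $P''>0$ for $|y|>1/\sqrt2$. Fatou's lemma on this region, and uniform convergence on its complement, give
\[
\liminf_{e\to0}\int_{P>e}\frac{P''}{\sqrt{P-e}}\,dy\ \ge\ \int_{\mathbb R}\frac{P''}{\sqrt P}\,dy=\frac12\int_{\mathbb R}\frac{(P')^2}{P^{3/2}}\,dy>0 .
\]
Fix $e\in(0,1)$ for which the integral on the left is positive, and take $\lambda_*=(\pi/I(e))^2$. The Bohr-Sommerfeld rule gives $e_\ell\to e$ and $\Gamma_\ell/\hbar\to2\pi/|I'(e)|$. The convergence of the densities shows that $\gamma_\ell^\perp$ tends to a positive limit $\gamma_*$.
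\end{proof}

\end{document}
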